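\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\normalfont\scshape\large\centering}{\thesection}{1em}{}

\newcommand{\CC}{\mathbb C}
\newcommand{\Si}{\mathfrak S}
\newcommand{\PA}{\mathcal P_k}
\newcommand{\SP}{\mathcal{SP}_k}
\newcommand{\Lsph}{\Lambda^k_{sph}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hrad}{H^{rad}}
\newcommand{\Hirr}{H^{irr}}
\newcommand{\bb}{\overline b}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the decomposition numbers of the spherical partition algebra}
\author{Claude}
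\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orme\~no Bast\'ias, Martin and Ryom-Hansen determined the simple modules and the decomposition numbers of the spherical partition algebra $\SP(t)$ for $t\neq0$. We give a short proof of their theorem. Pieri's rule and Young's rule decide which simple modules of the partition algebra $\PA(t)$ survive the truncation to $\SP(t)$. Martin's theorem on the cell modules of $\PA(t)$, on which the original proof relies, is not assumed: we derive it from a triangular factorization of the cell form. The argument also covers $t=0$. It gives a cancellation-free formula for the dimensions of the simple $\SP(t)$-modules, and this proves a conjecture of the same authors.
\end{abstract}

\section{Introduction}

The \emph{partition algebra} $\PA(t)$ goes back to the work of Martin and of Jones on the Potts model, see \cite{Martin94}, \cite{Jones}. It contains the group algebra of the symmetric group $\Si_k$, and with it the idempotent $e_k=\frac1{k!}\sum_{\sigma\in\Si_k}\sigma$. In \cite{OMR}, Orme\~no Bast\'ias, Martin and Ryom-Hansen introduced the \emph{spherical partition algebra}
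\begin{equation}
\SP(t)=e_k\PA(t)e_k
\end{equation}
and showed that $\SP(n)$ is in Schur-Weyl duality with $\Si_n$ on the $k^{\rm th}$ symmetric power of $\CC^n$.

\medskip
Let $\Delta_k(\lambda)$ be a cell module for $\PA(t)$ and let $L_k(\lambda)$ be its quotient by the radical of the cell form. The main result of \cite{OMR}, Theorem 20 there, concerns the $\SP(t)$-modules $e_k\Delta_k(\lambda)$ and $e_kL_k(\lambda)$. It says that the simple modules are the $e_kL_k(\lambda)$ with $\sum_i i\lambda_i\le k$, it gives the composition factors of each $e_k\Delta_k(\lambda)$, and it resolves each $e_kL_k(\lambda)$ by cell modules. The purpose of this paper is to give a simpler proof of that result, which is Theorem \ref{main} below.

\medskip
The proof in \cite{OMR} has two halves. The first decides when $e_kL_k(\lambda)\ne0$. For this the authors construct a basis of $e_k\Delta_k(\lambda)$ from Murphy's semistandard basis, and then establish quasi-heredity by sorting the terms of a product of cellular basis elements into three types. We replace these steps by one observation: on the span of the half diagrams all of whose blocks propagate, the cell form is nondegenerate and independent of $t$. It then suffices to find an $\Si_k$-invariant vector in that span, and Young's rule provides one. See Theorem \ref{survive}.

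\medskip
The second half is Martin's structure theorem for $\Delta_k(\lambda)$, which \cite{OMR} quotes from \cite{Martin96}. We prove it, in Theorem \ref{martin}, from a factorization
\begin{equation}\label{introfact}
\langle v,w\rangle=(Zv,\Theta Zw)
\end{equation}
of the cell form. Here $(\cdot,\cdot)$ is nondegenerate, $Z$ is unitriangular, and $\Theta$ is diagonal with eigenvalues
\begin{equation}
\prod_{u\in\mu/\lambda}\bigl(t-|\lambda|-c(u)\bigr),
\end{equation}
where $\mu/\lambda$ runs over horizontal strips and $c(u)$ is the content of the node $u$. The radical can be read off from \eqref{introfact}. The only results that we quote are three classical facts about symmetric groups, the cellularity of $\PA(t)$, and the basic properties of idempotent truncation.

\medskip
Nothing in the argument requires $t\neq0$. Moreover, \eqref{introfact} expresses $\dim e_kL_k(\lambda)$ as a number of semistandard tableaux, and this yields the equality of dimensions conjectured at the end of section 8 of \cite{OMR}. See Corollary \ref{dims}.

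\medskip
Several ingredients have a history. Martin's theorem was revisited by Doran and Wales in \cite{DW}, and Brundan and Vargas gave an independent approach in \cite{BV}, through the affine partition category and projective functors. Enyang diagonalized the generic cell form in a seminormal basis, see \cite{Enyang}, and this led in \cite{BDE} to bases for the modules $L_k(\lambda)$. The map $Z$ is the familiar change between the diagram basis and the orbit basis. For $\lambda=\emptyset$, formula \eqref{introfact} is an instance of the factorization of Lindstr\"om and Wilf, see \cite{Lindstrom}, \cite{Wilf}, and see \cite{Knop} for its use in interpolation categories. Karimilla Bi and Parvathi studied the Gram matrices that correspond to one-row $\lambda$, and their eigenvalues, in \cite{KP1}, \cite{KP2}. We are not aware of an earlier statement of \eqref{introfact} for general $\lambda$. Spaces of injections and interlacing patterns like that of Lemma \ref{interlace} occur in the work of Entova Aizenbud \cite{EA} and of Sam and Snowden \cite{SS}. Tableau descriptions of simple modules for the closely related multiset partition algebra can be found in \cite{NPS}, \cite{Wilson}.

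\medskip
The paper is organized as follows. Sections \ref{notation} and \ref{algebra} contain notation and standard material. In section \ref{invariants} we decide when $e_kL_k(\lambda)\neq0$. In section \ref{form} we prove \eqref{introfact} and deduce Martin's theorem, and in section \ref{decomposition} we put the two halves together. A reader who is willing to quote Martin's theorem, as \cite{OMR} does, may go directly from section \ref{invariants} to Theorem \ref{main}.

\section{Basic notation}\label{notation}

We work over $\CC$ and fix $t\in\CC$. We put $[k]=\{1,\dots,k\}$. For a finite set $A$ we write $\Si_A$ for its symmetric group and $\Pi(A)$ for its set of set partitions. Each $P\in\Pi(A)$ is regarded as the set of its blocks, so $|P|$ is the number of blocks. We write $P\le Q$ if $P$ refines $Q$, and $P\vee P'$ for the join.

\medskip
An integer partition $\lambda$ is identified with its Young diagram, and the node $u=(i,j)$ has \emph{content} $c(u)=j-i$. With the convention $\lambda_0=\infty$ we define
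\begin{equation}
H(\lambda)=\{\mu \mid \lambda_i\le\mu_i\le\lambda_{i-1}\text{ for all }i\ge1\}.
\end{equation}
These are the partitions $\mu\supseteq\lambda$ for which $\mu/\lambda$ is a horizontal strip. Let $S(\lambda)$ be the Specht module. We fix on it a nondegenerate, symmetric, invariant bilinear form $(\cdot,\cdot)$. We use the following facts, see \cite{James} and \cite{OV}.

\begin{description}
\item[Pieri's rule.] If $|\lambda|=l\le j$, then inducing $S(\lambda)\otimes\mathrm{triv}$ from $\Si_l\times\Si_{j-l}$ to $\Si_j$ gives the direct sum of the $S(\mu)$ with $\mu\in H(\lambda)$ and $|\mu|=j$, each taken once.
\item[Young's rule.] Let $\alpha=(\alpha_1,\alpha_2,\dots)$ be nonnegative integers with sum $|\mu|$. The space of vectors in $S(\mu)$ fixed by the Young subgroup $\prod_i\Si_{\alpha_i}$ has dimension $K_{\mu\alpha}$, the number of semistandard $\mu$-tableaux with $\alpha_i$ entries equal to $i$.
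\item[The branching rule.] Let $A=B\sqcup\{a\}$. The restriction of the $\Si_A$-module $S(\mu)$ to $\Si_B$ is the direct sum of the $S(\mu\setminus u)$ over the removable nodes $u$ of $\mu$. The Jucys-Murphy element $J=\sum_{b\in B}(a\,b)$ acts on $S(\mu\setminus u)$ as the scalar $c(u)$.
\end{description}

Following \cite{OMR}, we set
\begin{equation}
\bb(\lambda)=\sum_i i\lambda_i,\qquad \Lsph=\{\lambda\mid \bb(\lambda)\le k\}.
\end{equation}

\begin{definition}
A pair of partitions $(\lambda,\mu)$ is a \emph{$t$-pair} if $\mu$ arises from $\lambda$ by adding one or more nodes to a single row, and the last added node $u$ satisfies $|\lambda|+c(u)=t$.
\end{definition}

\section{The partition algebra and its cell modules}\label{algebra}

A \emph{$(k,j)$-diagram} is a set partition of a top row of $k$ points together with a bottom row of $j$ points. A block is \emph{propagating} if it meets both rows. To multiply a $(k,j)$-diagram $d$ by a $(j,i)$-diagram $d'$, one stacks $d$ on $d'$ and replaces each component that lies within the middle row by a factor $t$. We write $d^*$ for $d$ turned upside down. The $(k,k)$-diagrams form a basis of $\PA(t)$, and those with $k$ propagating blocks form the group $\Si_k$.

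\medskip
Let $\lambda$ be a partition of $l$. We make $S(\lambda)$ into a $\mathcal P_l(t)$-module by letting every diagram outside $\Si_l$ act as zero. For $k\ge0$, let $W_{k,l}$ be the span of the $(k,l)$-diagrams modulo those with fewer than $l$ propagating blocks. The \emph{cell module} and its \emph{cell form} are
\begin{equation}
\Delta_k(\lambda)=W_{k,l}\otimes_{\CC\Si_l}S(\lambda),\qquad
\langle d\otimes s,d'\otimes s'\rangle=(s,d^*d's').
\end{equation}
Let $\rad_k(\lambda)$ be the radical of this form and put $L_k(\lambda)=\Delta_k(\lambda)/\rad_k(\lambda)$. All these spaces are zero for $k<l$. A $(k,j)$-diagram $d$ maps $\Delta_j(\lambda)$ to $\Delta_k(\lambda)$, and $\langle dv,w\rangle=\langle v,d^*w\rangle$. Hence
\begin{equation}\label{stable}
d\,\rad_j(\lambda)\subseteq\rad_k(\lambda).
\end{equation}

The algebra $\PA(t)$ is cellular with these cell modules, see \cite{Xi}, \cite{DW}. By \cite[\S3]{GL}, the nonzero $L_k(\lambda)$ are therefore the simple $\PA(t)$-modules, without repetition, and if $L_k(\lambda)\ne0$ then $\rad_k(\lambda)$ is the unique maximal submodule of $\Delta_k(\lambda)$. By \cite[\S6.2]{Green}, the functor $M\mapsto e_kM$ is exact, and the nonzero $e_kL_k(\lambda)$ are the simple $\SP(t)$-modules, again without repetition. Note that $e_kM$ is the space of $\Si_k$-invariants in $M$.

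\medskip
We now write $\Delta_k(\lambda)$ in coordinates. For a finite set $A$ let
\begin{equation}
M_A=\CC\{\text{injections }f:[l]\to A\}\otimes_{\CC\Si_l}S(\lambda).
\end{equation}
This space carries a nondegenerate, symmetric, $\Si_A$-invariant form, given by
\begin{equation}
(f\otimes s,g\otimes s')=
\begin{cases}(s,\sigma s')&\text{if }g=f\sigma\text{ with }\sigma\in\Si_l,\\ 0&\text{if }\im f\ne\im g.\end{cases}
\end{equation}
Any map $r:A\to B$ induces a linear map $r:M_A\to M_B$, $f\otimes s\mapsto rf\otimes s$, where the result is zero if $rf$ is not injective. This is compatible with composition, and for $B\subseteq A$ it makes $M_B$ a subspace of $M_A$. For $Q\in\Pi(A)$ and $m\in M_A$ we write $m_Q\in M_Q$ for the image of $m$ under the quotient map $A\to Q$. By Pieri's rule,
\begin{equation}
M_A=\bigoplus_{\mu\in H(\lambda),\ |\mu|=|A|}M_A(\mu),\qquad M_A(\mu)\cong S(\mu)\text{ as an $\Si_A$-module}.
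\end{equation}

A $(k,l)$-diagram with $l$ propagating blocks amounts to a set partition $P$ of the top row and an injection $f:[l]\to P$, which records the block joined to each bottom point. Thus
\begin{equation}
\Delta_k(\lambda)=\bigoplus_{P\in\Pi([k])}M_P,
\end{equation}
and $\sigma\in\Si_k$ acts through the bijections $P\to\sigma P$. If $P\le Q$, we may view $Q$ as a set partition of the set $P$, so that $m_Q$ is defined for $m\in M_P$.

Let $d=(P,f)$ and $d'=(P',f')$. In the product $d^*d'$ the components are the blocks of $R=P\vee P'$. The product is a multiple of a permutation when $f$ and $f'$ induce injections into $R$ with the same image, and then $|R|-l$ components are removed. Otherwise it acts as zero on $S(\lambda)$. In other words,
\begin{equation}\label{join}
\langle m,m'\rangle=t^{|R|-l}\,(m_R,m'_R)\qquad\text{for }m\in M_P,\ m'\in M_{P'},\ R=P\vee P'.
\end{equation}
Here $t^0=1$, and the right-hand side is read as zero if $|R|<l$.

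\section{Invariant vectors in the cell modules}\label{invariants}

Collecting the summands $M_P(\mu)$, we obtain a decomposition of $\Si_k$-modules
\begin{equation}\label{N}
\Delta_k(\lambda)=\bigoplus_{\mu\in H(\lambda)}N_k(\lambda,\mu),\qquad
N_k(\lambda,\mu)=\bigoplus_{P\in\Pi([k]),\ |P|=|\mu|}M_P(\mu).
\end{equation}
Let $a_k(\mu)$ be the number of semistandard $\mu$-tableaux whose entries are positive integers with sum $k$.

\begin{lemma}\label{count}
We have $\dim e_kN_k(\lambda,\mu)=a_k(\mu)$. This number is zero if $\bb(\mu)>k$, and it is positive if $\bb(\mu)\le k$ and $\mu\ne\emptyset$.
\end{lemma}

\begin{proof}
The $\Si_k$-orbit of $P$ is determined by the numbers $\alpha_i$ of blocks of size $i$, which are subject only to $\sum\alpha_i=|\mu|$ and $\sum i\alpha_i=k$. An invariant vector amounts to the choice, for one $P$ in each orbit, of a vector in $M_P(\mu)$ fixed by the stabilizer of $P$. This stabilizer acts on the set $P$ as the Young subgroup $\prod_i\Si_{\alpha_i}$. Young's rule gives the dimension $\sum_\alpha K_{\mu\alpha}=a_k(\mu)$.

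In a semistandard tableau the entries of row $i$ are at least $i$, so the sum of all entries is at least $\bb(\mu)$. If $\mu\neq\emptyset$, every sum $k\ge\bb(\mu)$ occurs: fill row $i$ with $i$ for each $i$, and add $k-\bb(\mu)$ to the last entry of the first row.
\end{proof}

\begin{theorem}\label{survive}
Let $k\ge1$.
\begin{description}
\item[a)] If $\lambda\notin\Lsph$, then $e_k\Delta_k(\lambda)=0$.
\item[b)] If $\lambda\in\Lsph$, then $e_kL_k(\lambda)\ne0$, with the single exception that $L_k(\emptyset)=0$ for $t=0$.
\end{description}
\end{theorem}

\begin{proof}
Each $\mu\in H(\lambda)$ has $\bb(\mu)\ge\bb(\lambda)$, so {\bf a)} follows from \eqref{N} and Lemma \ref{count}.

For {\bf b)}, suppose first that $\lambda\ne\emptyset$, and consider $N=N_k(\lambda,\lambda)=\bigoplus_{|P|=l}M_P$. The join of two different set partitions with $l$ blocks has fewer than $l$ blocks. By \eqref{join}, the cell form on $N$ is therefore the orthogonal sum of the nondegenerate forms $(\cdot,\cdot)$. Hence $N$ embeds in $L_k(\lambda)$, and $e_kN\ne0$ by Lemma \ref{count}.

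If $\lambda=\emptyset$, the set partition with one block gives an invariant vector $v$ with $\langle v,v\rangle=t$, so $e_kL_k(\emptyset)\neq0$ for $t\ne0$. For $t=0$ the form \eqref{join} is zero.
\end{proof}

\section{A factorization of the cell form}\label{form}

We keep the partition $\lambda$ of $l$. For $\mu\in H(\lambda)$ define
\begin{equation}
\theta_\lambda(\mu)=\prod_{u\in\mu/\lambda}\bigl(t-l-c(u)\bigr),
\end{equation}
and let $\Theta_A$ be the operator on $M_A$ that acts on $M_A(\mu)$ as the scalar $\theta_\lambda(\mu)$. These operators commute with the maps induced by bijections. The next two Lemmas generalize the identity $\sum_{Q\in\Pi(A)}t(t-1)\cdots(t-|Q|+1)=t^{|A|}$, which is the case $\lambda=\emptyset$, and its usual inductive proof.

\begin{lemma}\label{step}
Let $A=B\sqcup\{a\}$. For $b\in B$ let $r_b:A\to B$ send $a$ to $b$ and fix $B$ pointwise. Then for $m\in M_A$ and $w\in M_B$ we have
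\begin{equation}
(m,\Theta_Aw)+\sum_{b\in B}(r_bm,\Theta_Bw)=t\,(m,\Theta_Bw).
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\sum_{b\in B}(a\,b)$ and $z=\Theta_Bw$. Since $J$ is self-adjoint, it is enough to show that
\begin{equation}\label{two}
\Theta_Aw=(t-l-J)z\qquad\text{and}\qquad\sum_{b\in B}(r_bm,z)=\bigl((l+J)m,z\bigr).
\end{equation}

For the first equation we may take $w\in M_B(\nu)$, so that $z=\theta_\lambda(\nu)w$. The projection of $M_A$ onto $M_A(\mu)$ commutes with $\Si_B$. By the branching rule, the component of $w$ in $M_A(\mu)$ is therefore zero unless $\mu=\nu\cup\{u\}$ for a node $u$, in which case $J$ acts on it as $c(u)$. As $\theta_\lambda(\mu)=(t-l-c(u))\,\theta_\lambda(\nu)$, the equation follows.

For the second we may take $m=f\otimes s$. Observe that $z$ is orthogonal to every $g\otimes s$ with $a\in\im g$. If $b\notin\im f$, then $r_bm=(a\,b)m$. If $b\in\im f$, then $((a\,b)m,z)=0$ and $(r_bm,z)=(m,z)$; indeed $r_bm=m$ when $a\notin\im f$, and both sides vanish when $a\in\im f$. Summing over $b$ we get
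\[
\sum_{b\in B}(r_bm,z)=(Jm,z)+|B\cap\im f|\,(m,z).
\]
Finally, $(m,z)=0$ unless $|B\cap\im f|=l$.
\end{proof}

\begin{lemma}\label{stirling}
If $|A|\ge l$ and $m,w\in M_A$, then
\begin{equation}\label{sum}
\sum_{Q\in\Pi(A)}(m_Q,\Theta_Qw_Q)=t^{|A|-l}\,(m,w).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $|A|=l$, then only the partition $Q$ into singletons contributes, and $\Theta_Q=1$.

Let $|A|>l$. We may take $m=f\otimes s$ and $w=g\otimes s'$. Choose $a\in A\setminus\im g$ and put $A'=A\setminus\{a\}$, so that $w\in M_{A'}$. We group the terms of \eqref{sum} by the restriction $B\in\Pi(A')$ of $Q$. Either $Q$ is $B^+=B\sqcup\{\{a\}\}$, or $Q$ is obtained by putting $a$ into a block $b\in B$. In the second case, identifying the set $Q$ with $B$, we have $m_Q=r_b\,m_{B^+}$. In both cases $w_Q=w_B$. By Lemma \ref{step}, applied to $B\subset B^+$, the terms belonging to $B$ add up to
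\[
t\,(m_{B^+},\Theta_Bw_B).
\]
If $a\in\im f$, this is zero for every $B$, and so is $(m,w)$. If $a\notin\im f$, then $m\in M_{A'}$ and $m_{B^+}=m_B$, and the sum over $B$ is $t\cdot t^{|A'|-l}(m,w)$ by induction.
\end{proof}

On $\Delta_k(\lambda)=\bigoplus_PM_P$, let $(\cdot,\cdot)$ be the orthogonal sum of the forms on the $M_P$. Let $\Theta=\bigoplus_P\Theta_P$, and define the operator $Z$ by $Zm=\sum_{Q\ge P}m_Q$ for $m\in M_P$. We also split $H(\lambda)$ into
\begin{equation}
\Hrad(\lambda)=\{\mu\in H(\lambda)\mid\theta_\lambda(\mu)=0\},\qquad
\Hirr(\lambda)=H(\lambda)\setminus\Hrad(\lambda).
\end{equation}

\begin{theorem}\label{factor}
For $v,w\in\Delta_k(\lambda)$ we have $\langle v,w\rangle=(Zv,\Theta Zw)$. Consequently, there are isomorphisms of $\Si_k$-modules
\begin{equation}\label{radL}
\rad_k(\lambda)\cong\bigoplus_{\mu\in\Hrad(\lambda)}N_k(\lambda,\mu),\qquad
L_k(\lambda)\cong\bigoplus_{\mu\in\Hirr(\lambda)}N_k(\lambda,\mu).
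\end{equation}
\end{theorem}

\begin{proof}
For $m\in M_P$ and $m'\in M_{P'}$ we have $(Zm,\Theta Zm')=\sum_{Q\ge R}(m_Q,\Theta_Qm'_Q)$, where $R=P\vee P'$. This is zero if $|R|<l$. Otherwise it equals $t^{|R|-l}(m_R,m'_R)$, by Lemma \ref{stirling} with $A=R$. In view of \eqref{join}, the formula is proved.

The operator $Z$ commutes with $\Si_k$, and it is unitriangular with respect to refinement, hence invertible. Since $(\cdot,\cdot)$ is nondegenerate, $Z$ maps $\rad_k(\lambda)$ onto $\ker\Theta$. But $\Theta$ acts on $N_k(\lambda,\mu)$ as $\theta_\lambda(\mu)$, which gives \eqref{radL}.
\end{proof}

\begin{example}
Take $k=2$ and $\lambda=(1)$. The shapes $\mu=(1),(2),(1,1)$ have $\theta_\lambda(\mu)=1,\ t-2,\ t$. Accordingly, the Gram matrix of the three half diagrams has determinant
\[
\det\begin{pmatrix}t&0&1\\0&t&1\\1&1&1\end{pmatrix}=t(t-2).
\]
\end{example}

\begin{lemma}\label{interlace}
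There is at most one partition $\lambda^+$ such that $(\lambda,\lambda^+)$ is a $t$-pair. If there is none, then $\Hrad(\lambda)$ is empty. Otherwise $\Hrad(\lambda)=\Hirr(\lambda^+)$.
\end{lemma}

\begin{proof}
The nodes that occur in horizontal strips $\mu/\lambda$ are the $(i,j)$ with $\lambda_i<j\le\lambda_{i-1}$. There is one in each column, and their contents increase strictly from left to right. So at most one of them has content $t-|\lambda|$. If none does, then there is no $t$-pair and no $\theta_\lambda(\mu)$ vanishes. If $(r,q)$ does, then $\lambda^+$ is obtained by extending row $r$ to length $q$, and
\begin{equation}\label{cut}
\Hrad(\lambda)=\{\mu\in H(\lambda)\mid\mu_r\ge q\},\qquad
\Hirr(\lambda)=\{\mu\in H(\lambda)\mid\mu_r<q\}.
\end{equation}

Now $t-|\lambda^+|=(q-r)-(q-\lambda_r)=\lambda_r-r$. This is the content of the node $(r+1,\lambda_r+1)$, which satisfies $\lambda^+_{r+1}<\lambda_r+1\le\lambda^+_r$. Applying \eqref{cut} to $\lambda^+$ we get $\Hirr(\lambda^+)=\{\mu\in H(\lambda^+)\mid\mu_{r+1}\le\lambda_r\}$. Thus $\Hrad(\lambda)$ and $\Hirr(\lambda^+)$ are both given by the inequalities
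\[
q\le\mu_r\le\lambda_{r-1},\qquad \lambda_i\le\mu_i\le\lambda_{i-1}\ \text{ for }i\ne r.\qedhere
\]
\end{proof}

We can now deduce the structure theorem of \cite{Martin96}, in the form that we need.

\begin{theorem}[Martin]\label{martin}
If $\lambda^+$ exists, then $\rad_k(\lambda)\cong L_k(\lambda^+)$ as $\PA(t)$-modules. Otherwise $\rad_k(\lambda)=0$.
\end{theorem}

\begin{proof}
The second statement follows from \eqref{radL} and Lemma \ref{interlace}. Suppose that $\lambda^+$ exists and put $p=|\lambda^+|\ge1$. By \eqref{N}, the dimension of $N_j(\lambda,\mu)$ depends only on $j$ and $\mu$. Hence \eqref{radL} and Lemma \ref{interlace} give
\begin{equation}\label{samedim}
\dim\rad_j(\lambda)=\dim L_j(\lambda^+)\qquad\text{for all }j\ge0.
\end{equation}
In particular $\rad_j(\lambda)=0$ for $j<p$, and we may assume $k\ge p$. The only element of $\Hrad(\lambda)$ of size at most $p$ is $\lambda^+$, so \eqref{radL} also identifies the $\Si_p$-module $\rad_p(\lambda)$ with $S(\lambda^+)$.

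A $(k,p)$-diagram with $j<p$ propagating blocks is the product of a $(k,j)$-diagram and a $(j,p)$-diagram. By \eqref{stable} it annihilates $\rad_p(\lambda)$. We therefore have a homomorphism of $\PA(t)$-modules
\[
\psi:\Delta_k(\lambda^+)\to\rad_k(\lambda),\qquad d\otimes s\mapsto ds.
\]
Choose a $(k,p)$-diagram $d$ with exactly $p$ blocks, all of them propagating. Then $d^*d=1$, which shows both that $\psi\ne0$ and that $L_k(\lambda^+)\ne0$. Hence $\ker\psi$ lies in the unique maximal submodule $\rad_k(\lambda^+)$, and $L_k(\lambda^+)$ is a quotient of $\im\psi$. By \eqref{samedim} we conclude that $\rad_k(\lambda)=\im\psi\cong L_k(\lambda^+)$.
\end{proof}

\section{The decomposition numbers for $\SP(t)$}\label{decomposition}

For $t\ne0$ the following is the main theorem of \cite{OMR}. It is formulated there for the non-semisimple values $t\in\{1,\dots,2k-2\}$, the other nonzero values being treated separately.

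\begin{theorem}\label{main}
Let $k\ge1$ and $t\in\CC\setminus\{0\}$.
\begin{description}
\item[a)] The modules $e_kL_k(\lambda)$ with $\lambda\in\Lsph$ are simple and pairwise non-isomorphic, and every simple $\SP(t)$-module is isomorphic to one of them.
\item[b)] Let $\lambda\in\Lsph$. If $(\lambda,\mu)$ is a $t$-pair for some $\mu\in\Lsph$, then $\mu$ is unique and $e_k\Delta_k(\lambda)$ has exactly two composition factors, $e_kL_k(\lambda)$ and $e_kL_k(\mu)$. If there is no such $\mu$, then $e_k\Delta_k(\lambda)$ is simple.
\item[c)] Let $\lambda=\lambda^1,\lambda^2,\dots,\lambda^p$ be elements of $\Lsph$ such that each $(\lambda^i,\lambda^{i+1})$ is a $t$-pair, and such that no $\mu\in\Lsph$ makes $(\lambda^p,\mu)$ a $t$-pair. Then there is an exact sequence of $\SP(t)$-modules
\begin{equation}
0\to e_k\Delta_k(\lambda^p)\to\cdots\to e_k\Delta_k(\lambda^2)\to e_k\Delta_k(\lambda^1)\to e_kL_k(\lambda)\to0.
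\end{equation}
\end{description}
The same holds for $t=0$, except that $e_kL_k(\emptyset)$ is then zero and must be omitted from {\bf a)} and {\bf b)}.
\end{theorem}

\begin{proof}
The simple $\SP(t)$-modules are the nonzero $e_kL_k(\lambda)$, so {\bf a)} is Theorem \ref{survive}. Multiplying by $e_k$, we obtain from Theorem \ref{martin} an exact sequence
\begin{equation}\label{ses}
0\to e_kL_k(\lambda^+)\to e_k\Delta_k(\lambda)\to e_kL_k(\lambda)\to0,
\end{equation}
in which the first term is read as zero if $\lambda^+$ does not exist. By Theorem \ref{survive}, this term is nonzero exactly when $\lambda^+$ exists and belongs to $\Lsph$. This proves {\bf b)}. Splicing the sequences \eqref{ses} for $\lambda^1,\dots,\lambda^p$, the last of which reads $e_k\Delta_k(\lambda^p)\cong e_kL_k(\lambda^p)$, we get {\bf c)}.
\end{proof}

The resolution in {\bf c)} gives $\dim e_kL_k(\lambda)$ as an alternating sum. Theorem \ref{factor} gives it without signs. For a partition $\nu$ of $n$, let $G_k(\nu)$ be the multiplicity space of $S(\nu)$ in the $k^{\rm th}$ symmetric power of the permutation module $\CC^n$, and put $\overline\nu=(\nu_2,\nu_3,\dots)$. Part {\bf b)} of the next Corollary was conjectured in \cite{OMR} and checked there for $k\le11$.

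\begin{corollary}\label{dims}
\leavevmode
\begin{description}
\item[a)] For all $t\in\CC$ and all $\lambda$ we have $\dim e_kL_k(\lambda)=\sum_{\mu\in\Hirr(\lambda)}a_k(\mu)$.
\item[b)] If $t=n$ and $\nu$ is a partition of $n$, then $\dim G_k(\nu)=\dim e_kL_k(\overline\nu)$.
\end{description}
\end{corollary}

\begin{proof}
Part {\bf a)} follows from \eqref{radL} and Lemma \ref{count}. For {\bf b)}, the node $(1,\nu_1+1)$ has content $n-|\overline\nu|$, and so \eqref{cut} gives
\[
\Hirr(\overline\nu)=\{\mu\mid\nu_{i+1}\le\mu_i\le\nu_i\text{ for all }i\ge1\}=\{\mu\mid\nu\in H(\mu)\}.
\]
On the other hand, $\Si_n$ permutes the monomials of degree $k$ in $n$ variables. An orbit is determined by the numbers $\alpha_i$ of variables with exponent $i$, for $0\le i\le k$. By Young's rule and Frobenius reciprocity, its contribution to $\dim G_k(\nu)$ is the number of semistandard $\nu$-tableaux of type $(\alpha_1,\dots,\alpha_k,\alpha_0)$. Deleting the entries $k+1$ is a bijection from these tableaux, for all orbits together, to the semistandard tableaux with entry sum $k$ whose shape $\mu$ satisfies $\nu\in H(\mu)$. Now apply {\bf a)}.
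\end{proof}

\begin{example}
Take $k=t=3$ and $\lambda=(1)$, so that $\lambda^+=(3)$. The shapes $\mu\in H(\lambda)$ with $a_3(\mu)\ne0$ are $(1)$, $(2)$, $(1,1)$ and $(3)$, each with $a_3(\mu)=1$. Only the last one lies in $\Hrad(\lambda)$. Thus $e_3\Delta_3(\lambda)$ has dimension $4$ and $e_3L_3(\lambda)$ has dimension $3$, in agreement with the example in section 8 of \cite{OMR}.
\end{example}

\end{document}
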